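\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{st}{Statement}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemm}{Lemma}[section]
\newtheorem{Defin}{Definition}[section]
\newenvironment{demo}[1][Proof]{\par\medskip\noindent{\bf #1. }}{\hfill$\diamond$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\sloppy
\title{On Topological Classification of Morse--Smale Diffeomorphisms with Heteroclinic Points in Dimension $n\ge4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify up to topological conjugacy the Morse--Smale diffeomorphisms of closed $n$-manifolds, $n\ge4$, whose saddles have index $1$ or $n-1$ and which have no heteroclinic manifolds of positive dimension. Infinitely many heteroclinic orbits are allowed, and nothing is assumed about orientation. The complete invariant consists of a diagram, given by finitely many paths in a colored graph, and two classes with coefficients in $\Z_2$. On the sphere the condition on indices is automatic and the two classes reduce to the degree. We realize all values of the invariant and show that conjugacy is algorithmically decidable. If heteroclinic manifolds are allowed, then conjugacy on $S^n$, $n\ge7$, contains the unsolvable problem of recognizing a sphere.
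\end{abstract}

\section{Introduction and the Statement of Results}

The description of a structurally stable system by a finite graph goes back to the work of E.~Leontovich, A.~Mayer and M.~Peixoto on flows on surfaces. For Morse--Smale diffeomorphisms of $3$-manifolds no graph is sufficient, since separatrices can be wild. Their classification by Ch.~Bonatti, V.~Grines, F.~Laudenbach and O.~Pochinka \cite{BGLP,BGP} uses a topological object, an orbit space with two laminations.

In dimension $n\ge4$ graphs work again. V.~Grines, E.~Gurevich and V.~Medvedev \cite{GGM08,GGM10} classified the diffeomorphisms without heteroclinic orbits all of whose saddles have index one. The closest result to ours is due to V.~Grines, E.~Gurevich, O.~Pochinka and D.~Malyshev \cite{GGPM}. They proved that a colored tree with an automorphism is a complete invariant in the class $G(S^n)$ of orientation preserving Morse--Smale diffeomorphisms of the sphere without heteroclinic intersections. These trees were realized in \cite{GGM20}, and an analogue for flows on connected sums of copies of $S^{n-1}\times S^1$ was obtained in \cite{GG}. For diffeomorphisms with heteroclinic points, the ambient manifolds were described in \cite{GMZ}, and a general non-combinatorial criterion of conjugacy is given in \cite{MZ}. We know of no combinatorial classification of such diffeomorphisms for $n\ge4$.

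In the present paper we admit heteroclinic points, manifolds other than the sphere, and any behavior with respect to orientation. Let $M$ be a closed connected smooth manifold of dimension $n\ge4$, orientable or not. Denote by $\Omega^i_f$ the set of periodic points $p$ of index $\dim W^u_p=i$. Let $G^*(M)$ be the class of Morse--Smale diffeomorphisms of $M$ such that all saddles have index $1$ or $n-1$ and there are no heteroclinic intersections of positive dimension. The second condition says that invariant manifolds of saddles of different indices are disjoint. On $S^n$, and on connected sums of $S^{n-1}$-bundles over the circle, it implies the first one (Proposition~\ref{index}).

Let $f\in G^*(M)$. A saddle $\sigma$ has \emph{color} $s$ if its index is $1$, and color $u$ otherwise. Denote by $I_\sigma$ its one-dimensional invariant manifold and by $W_\sigma$ the $(n-1)$-dimensional one, which we call a \emph{wall}. Let $L^s,L^u$ be the unions of the walls of each color, and $L=L^s\cup L^u$. The components of $M\setminus(L\cup\Omega^0_f\cup\Omega^n_f)$ are called \emph{cells}. There are finitely many of them.

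Let $\Lambda_\sigma$ be the set whose elements are the \emph{points} of $I_\sigma\cap L$ and the \emph{gaps}, that is, the components of $I_\sigma\setminus L$. It is linearly ordered up to reversal. A point $x\in W_\tau$ is \emph{labelled} by the saddle $\tau$, and a gap by the cell containing it. A \emph{segment} is an interval of $\Lambda_\sigma$ whose first and last elements are gaps. The segments containing a point are its neighborhoods. For $x\in I_\sigma\cap W_\tau$, sliding along the wall $W_\tau$ identifies a neighborhood of $x$ in $\Lambda_\sigma$ with a neighborhood of $\tau$ in $\Lambda_\tau$. The germ of this identification is denoted by $\hol_x$ (see Section~\ref{s:lin}).

\begin{Defin}
The diagram $\Lambda_f$ consists of the set of cells, the colored set of saddles, the sets $\Lambda_\sigma$ with their labels and germs, and the action of $f$ on them. An isomorphism $\zeta:\Lambda_f\to\Lambda_{f'}$ consists of bijections of cells and of saddles and of monotone bijections $\Lambda_\sigma\to\Lambda_{\zeta\sigma}$ which respect colors, labels, germs and the actions.
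\end{Defin}

If there are no heteroclinic points, then $\Lambda_\sigma$ is the point $\sigma$ between two gaps, that is, an edge joining two cells. In this case $\Lambda_f$ is the colored graph with automorphism of \cite{GGPM}.

On a general manifold two more invariants are needed. Let $M^s$ (resp.\ $M^u$) be the open set formed by all cells and $L^s$ (resp.\ $L^u$). Its components are called \emph{blocks} of color $s$ (resp.\ $u$). Every cell $D$ lies in two blocks $U^s_D,U^u_D$. Denote by $m(\cdot)$ the period of a point, a cell or a block. We shall see that blocks are $2$-connected. Hence we can choose an orientation of each block, and $f$-invariant Pin structures on $M^s$ and on $M^u$ (Section~\ref{s:pin}). Define functions with values in $\Z_2$:
\begin{itemize}
\item $\eps(U)=0$ iff $f:U\to f(U)$ preserves the orientations of the blocks;
\item $\eps(D)=0$ iff the orientations of $U^s_D$ and $U^u_D$ agree on $D$;
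\item $\kappa(D)=0$ iff the two Pin structures agree on the orbit of $D$.
\end{itemize}
They satisfy
\begin{equation}\label{cocycle}
\eps(fD)+\eps(D)=\eps(U^s_D)+\eps(U^u_D),\qquad \kappa(fD)=\kappa(D).
\end{equation}
The other choices correspond to arbitrary $\Z_2$-valued functions $a$ on blocks and $b$ on orbits of blocks. They add to $\eps(U)$, $\eps(D)$ and $\kappa(D)$, respectively,
$$a(U)+a(fU),\qquad a(U^s_D)+a(U^u_D),\qquad
\frac{m(D)}{m(U^s_D)}\,b(U^s_D)+\frac{m(D)}{m(U^u_D)}\,b(U^u_D).$$
Denote by $w_1(f)$ and $w_2(f)$ the classes of $\eps$ and $\kappa$ modulo these changes. They play the role of the first two Stiefel--Whitney classes of the mapping torus of $f$. The diagram determines which cells lie in one block (Section~\ref{s:cells}), so isomorphisms of diagrams act on such classes.

\begin{Th}\label{main}
Let $\dim M=\dim M'=n\ge4$. Diffeomorphisms $f\in G^*(M)$ and $f'\in G^*(M')$ are topologically conjugate if and only if some isomorphism $\Lambda_f\to\Lambda_{f'}$ carries $w_1(f),w_2(f)$ to $w_1(f'),w_2(f')$. Every such isomorphism is induced by a conjugacy.
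\end{Th}

\begin{Cor}\label{sphere}
Two Morse--Smale diffeomorphisms of $S^n$, $n\ge4$, without heteroclinic intersections of positive dimension are topologically conjugate if and only if they have the same degree and isomorphic diagrams.
\end{Cor}

Theorem~1 of \cite{GGPM} is the case of degree $1$ and no heteroclinic points. Although a diagram is usually infinite, it has a finite description.

\begin{Defin}\label{code}
A code consists of the following data.
\begin{enumerate}
\item A finite connected graph $\Gamma$ with edges colored $s$ and $u$, such that the edges of each color, together with all vertices, form a forest. These forests are denoted by $\Gamma^s,\Gamma^u$.
\item A permutation $P$ of the vertices and of the oriented edges, which preserves colors and commutes with the reversal $e\mapsto\bar e$. It need not preserve incidence.
\item For every oriented edge $e$ of $\Gamma^s$, an edge path $v_e$ in $\Gamma^s$, possibly empty or with backtracking, from the end of $Pe$ to the $P$-image of the end of $e$. The same for $\Gamma^u$, with $P^{-1}$ in place of $P$.
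\end{enumerate}
It is required that some $P$-invariant integer function on unoriented edges be smaller on every edge of $v_e$ than on $e$, for all $e$.
\end{Defin}

The vertices, the edges and the components of the two forests stand for cells, saddles and blocks.

\begin{Th}\label{real}
Every $f\in G^*(M)$ has a code, in the sense of Section~\ref{s:codes}, and this code determines $\Lambda_f$. For every $n\ge4$, every code with any functions $\eps,\kappa$ satisfying \eqref{cocycle} is realized by some $f\in G^*(M)$ with $\dim M=n$. If $\Gamma$ is a tree, one can take $M=S^n$.
\end{Th}

For example, take two vertices $D_1,D_2$ joined by one edge of each color, with $P=id$, empty paths $v_e$ and $\eps=0$. Then $\kappa(D_1)+\kappa(D_2)$ is an invariant and takes both values. We get two non-conjugate orientation preserving diffeomorphisms of $S^{n-1}\times S^1$ with four fixed points, no heteroclinic intersections, and the same colored graph with automorphism. So $w_2$ cannot be omitted.

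\begin{Th}\label{alg}
There is an algorithm which, given codes and functions $\eps,\kappa$ of two diffeomorphisms as in Theorem~\ref{main}, decides whether they are topologically conjugate.
\end{Th}

We claim no bound on the running time. The last theorem explains why heteroclinic manifolds have to be excluded.

\begin{Th}\label{limit}
Let $n\ge4$. To every closed connected smooth hypersurface $N\subset\R^{n-1}$ one can assign a Morse--Smale diffeomorphism $f_N$ of $S^n$ with six non-wandering points so that the following holds. If $f_N,f_{N'}$ are conjugate, then $N,N'$ are homeomorphic. For $n\ge7$, $f_N$ is conjugate to $f_{S^{n-2}}$ if and only if $N$ is diffeomorphic to $S^{n-2}$.
\end{Th}

By S.~Novikov's theorem, the last property of a hypersurface cannot be recognized by an algorithm (see \cite[Appendix]{Na}).

The use of orbit spaces and of the unknotting of one-dimensional separatrices comes from \cite{GGM10,GGPM}. The compatible neighborhoods below are a version of the tubular families of J.~Palis \cite{Pa}, used also in \cite{BGLP}. The twist detected by $w_2$ is that of H.~Gluck \cite{Gl}, and the realization uses fitted embeddings of handlebodies as in \cite{SS}.

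The paper is organized as follows. Section~\ref{s:aux} states the auxiliary results, and Section~\ref{s:main} deduces Theorem~\ref{main} from them. They are proved in Section~\ref{s:proofs}. Theorems~\ref{real} and~\ref{alg} are proved in Section~\ref{s:alg}, and Theorem~\ref{limit} in Section~\ref{s:limit}.

\section{Auxiliary results}\label{s:aux}

A map is \emph{equivariant} if it commutes with $f$, or conjugates $f$ to $f'$. Replacing $f$ by $f^{-1}$ interchanges the colors, so we give all arguments for the color $s$ only. By structural stability \cite{PS} we may assume that $f$ is $C^\infty$.

\subsection{Orbit spaces, cells and blocks}\label{s:cells}

We recall standard facts on Morse--Smale diffeomorphisms (\cite{Pa}, \cite{GZMP}, \cite[Chapter~2]{GMP}) in our notation. Invariant manifolds are embedded. Write $\tau<\sigma$ if $\tau\ne\sigma$ and $I_\sigma\cap W_\tau\neq\emptyset$. This is a strict partial order, and comparable saddles have the same color and lie in different orbits. The \emph{height} of $\sigma$ is the greatest length of a chain descending from $\sigma$. The points of $W_\sigma$ are given the same height. The closure of $W_\tau$ consists of $W_\tau$, the walls $W_\sigma$ with $\sigma>\tau$, and sinks or sources. By transversality, $I_\sigma\cap L$ is therefore countable and closed in $I_\sigma$, and
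\begin{equation}\label{finite}
\text{a compact subset of $I_\sigma\cap L$ has finitely many points of its greatest height.}
\end{equation}

Call an invariant set $\Sigma$ of saddles \emph{initial} if $\tau<\sigma\in\Sigma$ implies $\tau\in\Sigma$. Let $M_\Sigma$ be the union of all cells and of the walls $W_\sigma$, $\sigma\in\Sigma$, and put $V_\Sigma=M_\Sigma\setminus\bigcup_{\sigma\in\Sigma}I_\sigma$. Both sets are open, and $V_\Sigma$ is the complement of the attractor--repeller pair
$$A_\Sigma=\Omega^0_f\cup\bigcup_{\sigma\in\Omega^1_f\cap\Sigma}I_\sigma\cup\bigcup_{\sigma\in\Omega^{n-1}_f\setminus\Sigma}W_\sigma,\qquad
R_\Sigma=\Omega^n_f\cup\bigcup_{\sigma\in\Omega^{n-1}_f\cap\Sigma}I_\sigma\cup\bigcup_{\sigma\in\Omega^{1}_f\setminus\Sigma}W_\sigma .$$
Hence $V_\Sigma\to V_\Sigma/f$ is a covering of a closed smooth manifold. If a compact set $Q\subset V_\Sigma$ misses $L^s$, then it misses $R_\emptyset$, and its forward iterates tend to $A_\Sigma\cap A_\emptyset$. This intersection is disjoint from $M_\Sigma$. Thus for compact $Q\subset V_\Sigma$
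\begin{equation}\label{escape}
\begin{array}{c}
\text{if $Q$ misses $L^s$ (resp.\ $L^u$), then $f^k(Q)$ leaves every compact}\\
\text{subset of $M_\Sigma$ as $k\to+\infty$ (resp.\ $k\to-\infty$).}
\end{array}
\end{equation}

A saddle orbit $O\not\subset\Sigma$ is \emph{next} to $\Sigma$ if $\Sigma\cup O$ is initial. Then the union $\ell_O$ of the sets $I_\sigma\setminus\sigma$, $\sigma\in O$, lies in $V_\Sigma$, and $\ell_O/f$ consists of one or two smooth circles. Suppose that a neighborhood of each point of $(\ell_O\cap L)/f$ is prescribed. Applying \eqref{finite} from the greatest height downwards, we can cover this set by finitely many disjoint compact arcs with ends in gaps, each lying in the prescribed neighborhood of one of its points, its \emph{center}. We call the lifts of these arcs a \emph{fine cover}.

Let $a_J(y)=Jy/2$ for $y\in\R^d$, where $J$ is the identity or the reflection in the last coordinate.

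\begin{Lemm}\label{cells}
Let $\Sigma$ be initial.
\begin{enumerate}
\item The set $M_\Sigma\cap M^s$ has finitely many components, and they are $(n-2)$-connected.
\item Let an orbit $O$ of color $s$ be next to $\Sigma$. For each $\sigma\in O$ join by an edge the components of $M_\Sigma\cap M^s$ containing the two halves of $I_\sigma\setminus\sigma$. The result is a forest whose trees correspond to the components of $M_{\Sigma\cup O}\cap M^s$.
\item For every cell $D$, the map $f^{m(D)}|_D$ is topologically conjugate to some $a_J$ on $\R^n\setminus0$.
\end{enumerate}
\end{Lemm}

By item~2, two cells lie in one block of color $s$ if and only if they are joined by a chain of cells in which neighbors label gaps of the same $\Lambda_\sigma$ of color $s$. So the diagram determines the blocks. Note also that, since $n\ge4$, a connected simply connected open set keeps both properties after the removal of a relatively closed subset of finitely many smooth curves.

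\begin{Prop}\label{index}
Let $H_k(M;\Z_2)=0$ for $2\le k\le n-2$. Then every Morse--Smale diffeomorphism of $M$ without heteroclinic intersections of positive dimension belongs to $G^*(M)$.
\end{Prop}

\subsection{Linearizing neighborhoods and germs}\label{s:lin}

\begin{Lemm}\label{charts}
Every saddle $\sigma$ has an open neighborhood $N_\sigma$ with topological coordinates $(t,y):N_\sigma\to\{|t||y|<1\}\subset\R\times\R^{n-1}$ in which $I_\sigma=\{y=0\}$, $W_\sigma=\{t=0\}$, and $f^{m(\sigma)}$ is $(t,y)\mapsto(\pm2t,a_J(y))$. The neighborhoods of the points of one orbit are disjoint and are permuted by $f$. The projections $\pi_\sigma(t,y)=(t,0)$ satisfy $f\pi_\sigma=\pi_{f\sigma}f$ and the following conditions:
\begin{itemize}
\item[\rm(C1)] $z$ and $\pi_\sigma(z)$ lie in the same cell or in the same wall;
\item[\rm(C2)] $\pi_\tau\pi_\sigma=\pi_\tau$ near every point of $N_\sigma\cap W_\tau$;
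\item[\rm(C3)] $\pi_\tau|_{I_\sigma}$ is a local homeomorphism at every point of $I_\sigma\cap W_\tau$;
\item[\rm(C4)] for compact $Q\subset N_\sigma$, the diameters of the sets $f^k(Q\cap\pi_\sigma^{-1}(z))$ tend to $0$ as $k\to+\infty$, uniformly in $z\in I_\sigma$.
\end{itemize}
For the color $u$, replace $f$ by $f^{-1}$ in this statement.
\end{Lemm}

For $x\in I_\sigma\cap W_\tau$, let $\hol_x$ be the germ induced by $\pi_\tau|_{I_\sigma}$. It has a description without coordinates. Join $x$ to $\tau$ by a path $\gamma$ in $W_\tau$. By (C1), near $\gamma$ the set $L$ is the product of a countable set of values of $t$ and a ball. So a point $z\in I_\sigma\cap L$ near $x$ is joined to a point $z_1\in I_\tau$ by a path in $L$ close to $\gamma$ exactly when $z_1=\pi_\tau(z)$. Also, $\pi_\tau$ preserves the sides of $W_\tau$ along $\gamma$. Hence the germs do not depend on the coordinates and are preserved by conjugacies.

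\subsection{Twists and Pin structures}\label{s:pin}

Let $d\ge3$. Let $R(t)$, $t\in\R$, be a smooth path of rotations of $\R^d$ in the first two coordinates which makes one full turn and is the identity outside a compact subinterval of $(0,1)$. A \emph{twist along an arc} is a map which, in a chart around this arc, has the form $\theta(t,y)=(t,R(t)y)$. Denote by $\vartheta$ the homeomorphism of $\R^d$ that commutes with $a_J$ and equals $R(\log_2|y|)y$ for $1\le|y|\le2$.

A $\mathrm{Pin}^+$ structure on a topological manifold $T$ is a homotopy class of lifts of its stable tangent microbundle to the homotopy fiber of the universal class $w_2$. Such structures exist if $w_2(T)=0$, and then form an affine space over $H^1(T;\Z_2)$ (see \cite{KT,KS}). By an invariant \emph{Pin structure} on an open invariant set we mean a $\mathrm{Pin}^+$ structure on the mapping torus of $f$ restricted to this set. We use three standard properties.

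\begin{itemize}
\item[(P1)] Pin structures are pulled back by equivariant open embeddings, and equivariantly isotopic embeddings give the same result.
\item[(P2)] The orbit of a $2$-connected component $U$ of period $m$ carries exactly two Pin structures, since its mapping torus has $\pi_1=\Z$ and $H^2(\,\cdot\,;\Z_2)=0$. If a smaller open invariant set has a component of period $m_1$ inside $U$, then these two structures differ on the orbit of this component if and only if $m_1/m$ is odd.
\item[(P3)] Suppose that, near an invariant curve, an equivariant map is the identity except for finitely many twists along arcs in each period. Then it preserves a Pin structure near the curve if and only if the number of these twists is even. The reason is that $R$ generates $\pi_1(SO(d))=\Z_2$.
\end{itemize}

There is an $a_J$-invariant curve in $\R^d\setminus0$ which crosses the support of $\vartheta$ once in each period, along the last coordinate axis. By (P3), $\vartheta$ changes the Pin structures on $\R^n\setminus0$. In the same way, $id\times\vartheta$ changes the Pin structures on $N_\sigma$.

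\subsection{Admissible homeomorphisms}

Fix an initial set $\Sigma$. Consider equivariant isotopies of $V_\Sigma$ which start at the identity, are supported in the orbit of a compact set $Q\subset V_\Sigma$, and are of one of two types:
\begin{itemize}
\item[(a)] $Q$ misses $L$;
\item[(b)] $Q\subset N_\tau$ for some saddle $\tau$, and the isotopy maps each set $Q\cap\pi_\tau^{-1}(z)$ onto itself.
\end{itemize}
Extend their final maps to $M_\Sigma$ by the identity on the curves $I_\rho$, $\rho\in\Sigma$. Compositions of such extensions are called \emph{admissible}.

\begin{Lemm}\label{adm}
An admissible map $g$ is an equivariant homeomorphism of $M_\Sigma$. It preserves every cell and wall, and the orientations and Pin structures on $M_\Sigma\cap M^s$ and $M_\Sigma\cap M^u$. For $\rho\in\Sigma$ it satisfies $\pi_\rho g=\pi_\rho$ near $W_\rho\cap V_\Sigma$.
\end{Lemm}

The next two propositions supply isotopies of types (b) and (a), respectively.

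\begin{Prop}\label{germ}
Let $G(t,y)=(t,G_t(y))$ be a germ of an orientation preserving homeomorphism of $\R\times\R^{n-1}$ fixing the origin. Then there is an isotopy which is supported in an arbitrarily small box, preserves $t$, and joins the identity to a homeomorphism with the germ $G$.
\end{Prop}

\begin{Prop}\label{handle}
Let $X$ be a smooth $n$-manifold, $n\ge4$. Let $e_0,e_1$ be topological embeddings into $X$ of a neighborhood of the axis $\R\times0\subset\R\times\R^{n-1}$, proper on the axis and equal near $\{|t|\ge1\}\times0$. Suppose that their restrictions to $[-1,1]\times0$ are homotopic with fixed ends. Then a compactly supported isotopy of $X$ takes $e_0$ to an embedding which, near the axis, coincides with $e_1$ or with $e_1\theta$.
\end{Prop}

\section{Topological classification of diffeomorphisms from $G^*(M)$}\label{s:main}

A conjugacy induces an isomorphism of diagrams and transports orientations and Pin structures. This proves the necessity in Theorem~\ref{main}.

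Conversely, let $\zeta:\Lambda_f\to\Lambda_{f'}$ preserve $w_1$ and $w_2$. A prime will mark the object corresponding under $\zeta$. Choose orientations and Pin structures so that $\zeta$ carries the functions $\eps,\kappa$ themselves to $\eps',\kappa'$. We construct the conjugacy first on the curves $I_\sigma$, then on the cells, and then add the walls one orbit at a time.

\begin{Lemm}\label{curves}
There is an equivariant family of homeomorphisms $\varphi_\sigma:I_\sigma\to I_{\sigma'}$ inducing $\zeta$ such that $\pi_{\tau'}\varphi_\sigma=\varphi_\tau\pi_\tau$ on $I_\sigma$ near every point of $I_\sigma\cap W_\tau$.
\end{Lemm}

\begin{demo}
Let the maps be defined for an initial set, and let $O$ be next to it. Near a point $x\in\ell_O\cap W_\tau$ consider the map $(\pi_{\tau'}|_{\ell_{O'}})^{-1}\varphi_\tau\pi_\tau$, where the inverse is taken at $\zeta(x)$. It induces $\zeta$ near $x$, because $\zeta$ respects germs. Define $\varphi_\sigma$, $\sigma\in O$, by these maps on the arcs of a fine cover. After the arcs are shortened inside their end gaps, their images are disjoint and are ordered in the same way. Extend $\varphi_\sigma$ monotonically and equivariantly over the rest of $\ell_O$, which lies in gaps, and put $\varphi_\sigma(\sigma)=\sigma'$.

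Let $z\in W_\rho$ lie on an arc with center in $W_\tau$. By (C2) and induction, near $z$ we have
$$\pi_{\rho'}\varphi_\sigma=\pi_{\rho'}\pi_{\tau'}\varphi_\sigma=\pi_{\rho'}\varphi_\tau\pi_\tau=\varphi_\rho\pi_\rho\pi_\tau=\varphi_\rho\pi_\rho,$$
as required.
\end{demo}

Call an equivariant homeomorphism $h:M_\Sigma\to M'_{\Sigma'}$ \emph{good} if:
\begin{itemize}
\item[(H1)] $h(D)=D'$ for every cell, and $h(W_\tau)=W_{\tau'}$, $h|_{I_\tau}=\varphi_\tau$ for $\tau\in\Sigma$;
\item[(H2)] $\pi_{\tau'}h=\varphi_\tau\pi_\tau$ near $W_\tau\cap V_\Sigma$ for $\tau\in\Sigma$;
\item[(H3)] $h$ preserves the chosen orientations and Pin structures on $M_\Sigma\cap M^s$ and on $M_\Sigma\cap M^u$.
\end{itemize}
By Lemma~\ref{adm}, a good map stays good when it is composed on either side with an admissible one.

\begin{Lemm}\label{base}
A good homeomorphism exists for $\Sigma=\emptyset$.
\end{Lemm}

\begin{demo}
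Take one cell $D$ in each orbit. The function $\eps$ determines whether $f^{m(D)}|_D$ preserves orientation. So by Lemma~\ref{cells} the return maps of $D$ and $D'$ are conjugate to the same $a_J$. Choose a conjugacy $D\to D'$. Composing it if necessary with the reflection in the last coordinate, and then with $\vartheta$, we make it preserve the orientation and the Pin structure coming from $M^s$. Extend it equivariantly. It preserves the orientation of $M^s$ on the whole orbit of $D$, since $\eps=\eps'$ on blocks. It preserves the structures coming from $M^u$, since $\eps=\eps'$ and $\kappa=\kappa'$ on cells.
\end{demo}

\begin{Lemm}\label{step}
If a good homeomorphism $h$ exists for $\Sigma$ and $O$ is next to $\Sigma$, then one exists for $\Sigma\cup O$.
\end{Lemm}

\begin{demo}
Let $O$ have color $s$. Put $\ell=\ell_O$ and $V'=V'_{\Sigma'}$.

\emph{Step 1. A local conjugacy.} Fix $\sigma\in O$. The sign in the normal form of Lemma~\ref{charts} is determined by the action of $f^{m(\sigma)}$ on $\Lambda_\sigma$, and then $J$ is determined by $\eps$. So $\sigma$ and $\sigma'$ have the same normal form. Put
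$$e(t,y)=(\varphi_\sigma(t),\psi(y))$$
on $\{|t||y|<c\}$ with small $c$, and extend $e$ equivariantly along $O$. Here $\psi$ is the identity, the reflection in the last coordinate, $\vartheta$, or the product of the last two. We choose it so that $e$ preserves the orientation and the Pin structure of $M^s$. By (C2) and Lemma~\ref{curves}, near each point of $\ell\cap W_\tau$
\begin{equation}\label{fol}
\pi_{\tau'}e=\pi_{\tau'}\pi_{\sigma'}e=\pi_{\tau'}\varphi_\sigma\pi_\sigma=\varphi_\tau\pi_\tau\pi_\sigma=\varphi_\tau\pi_\tau .
\end{equation}
We shall compose $h$ with admissible maps until $h=e$ near $\ell$.

\emph{Step 2. Heteroclinic points.} Suppose that $h=e$ near a set $C\subset\ell$ which is a finite union of orbits of disjoint compact arcs with ends in gaps. At the start $C=\emptyset$. If $\ell\setminus C$ meets $L$, take a point $x\in W_\tau$ of the greatest height in this intersection. Both $h(x)$ and $e(x)$ lie in
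$$Y=(W_{\tau'}\cap V')\setminus e(C).$$
This is an open subset of $W_{\tau'}\cong\R^{n-1}$ with countable complement, so it is connected. Each point of $Y$ lies inside a coordinate box in $(N_{\tau'}\cap V')\setminus e(C)$ which is disjoint from its iterates. Isotopies of type (b) in this box move the point to any nearby point of $Y$. Hence after finitely many of them $h(x)=e(x)$.

By (H2), (H3) and \eqref{fol}, the germ of $eh^{-1}$ at $e(x)$ preserves $\pi_{\tau'}$ and orientation. By Proposition~\ref{germ}, one more isotopy of type (b), supported away from $e(C)$, gives $h=e$ near $x$. Add to $C$ the orbit of a small arc around $x$. By \eqref{finite}, after finitely many such additions the greatest height in $(\ell\setminus C)\cap L$ drops. So we arrive at $\ell\cap L\subset C$.

If a component of $\ell$ misses $L$, take any point $x$ on it. Then $h(x)$ and $e(x)$ lie in the same cell, and this cell stays connected after the removal of $e(C)$ and of the curves $I_{\rho'}$, $\rho\in\Sigma$. Isotopies of type (a) give first $h(x)=e(x)$ and then, by Statement~\ref{stable}, $h=e$ near $x$. Thus we may assume that $C$ meets every component of $\ell$.

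\emph{Step 3. The remaining arcs.} Now $\ell\setminus C$ consists of finitely many orbits of open arcs, each with compact closure in a cell. Let $\Delta\subset D$ be one of them. Put $X=\big((V'\setminus L')\setminus e(C)\big)/f'$. Near $\Delta$ the maps $h$ and $e$ induce embeddings into $X$, which are proper on $\Delta$ and equal near its ends. The arcs $h(\Delta)$ and $e(\Delta)$ lie in the simply connected set $(D'\cap V')\setminus e(C)$. So Proposition~\ref{handle} applies. The lift of its isotopy has type (a), is the identity near $e(C)$, and makes $h$ equal to $e$ near $\Delta$, up to a twist along $\Delta$.

Add the orbit of $\Delta$ to $C$ and treat the other arcs in the same way. We obtain $h=e\Theta$ near $\ell$, where $\Theta$ is an equivariant product of twists in the coordinates $(t,y)$.

\emph{Step 4. Cancellation of twists.} Both $h$ and $e$ preserve the Pin structure of $M^s$ near $\ell$. By (P3), the number of twists in one period of each component of $\ell$ is even. So over a fundamental arc of this component, with ends away from the twists, $\Theta(t,y)=(t,S(t)y)$, where $S$ is a contractible based loop in $SO(n-1)$. Choose a family $S_r$, $r\ge0$, of based loops with $S_r=S$ near $r=0$ and $S_r\equiv id$ for $r\ge c_1$, where $c_1>0$ is small. Put
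$$g(t,y)=(t,S_{|t||y|}(t)y)$$
and extend $g$ equivariantly. The family $S_{|t||y|+r}$ gives an isotopy of type (b), so $g$ is an admissible map of $M_\Sigma$. Doing this for each circle of $\ell/f$ and replacing $h$ by $hg^{-1}$, we get $h=e$ near $\ell$.

\emph{Step 5. Gluing.} By equivariance, $h=e$ on $\{t\ne0,\ |t||y|<c_2\}$ for some $c_2>0$. Extend $h$ to the walls of $O$ by $e$. The extension is a bijective local homeomorphism $M_{\Sigma\cup O}\to M'_{\Sigma'\cup O'}$. It satisfies (H1) and (H2) and preserves orientations, and nothing has been added inside $M^u$.

It remains to check the Pin structure on a component $U$ of $M_{\Sigma\cup O}\cap M^s$. Let $k$ be its period. The map $f^k$ acts on the finite tree of Lemma~\ref{cells} corresponding to $U$, so it preserves a vertex or an edge. Hence $U$ contains a component of $M_\Sigma\cap M^s$, or a set $\{|t||y|<c_2\}$ around a point of $O$, which has the same period $k$. On this set $h$ preserves the Pin structure. By (P2), it does so on $U$.
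\end{demo}

\begin{demo}[Proof of Theorem~\ref{main}]
Lemmas~\ref{base} and~\ref{step} give a good homeomorphism for the set of all saddles. It conjugates $f$ and $f'$ on the complements of their sinks and sources, and it induces $\zeta$. The manifolds $M,M'$ are the end compactifications of these complements. So it extends to a homeomorphism $M\to M'$, which is a conjugacy by continuity.
\end{demo}

\begin{demo}[Proof of Corollary~\ref{sphere}]
By Proposition~\ref{index} both diffeomorphisms lie in $G^*(S^n)$. By (P2) the whole sphere has an invariant Pin structure. Restrict it, and an orientation of $S^n$, to the blocks. Then $\kappa$ and $\eps$ vanish on cells, and on blocks $\eps$ is the constant determined by the degree. The degree is a conjugacy invariant, so Theorem~\ref{main} gives the result.
\end{demo}

\section{Proof of Auxiliary Facts}\label{s:proofs}

\subsection{Topology of cells and blocks}

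The following fact is a consequence of topological surgery, which for the group $\Z$ is valid also in dimension four \cite{FQ}. See \cite[Section~2, Case~1, and Section~3.1]{JK}.

\begin{st}\label{rigid}
A closed $n$-manifold, $n\ge4$, with fundamental group $\Z$ and with universal cover homotopy equivalent to $S^{n-1}$ is homeomorphic to one of the two manifolds $(\R^n\setminus0)/a_J$.
\end{st}

\begin{demo}[Proof of Lemma~\ref{cells}]
Since $M$ is the disjoint union of unstable manifolds, $M^s$ is the union of the curves $I_\sigma$ of color $s$ and of the open sets $W^u_\alpha\setminus\alpha\cong\R^n\setminus0$, where $\alpha$ is a source. A sphere of dimension at most $n-2$ in $M^s$ can be pushed off the curves and then contracted. This proves item~1 for the set of all saddles.

Now descend from $\Sigma\cup O$ to $\Sigma$. If $O$ has color $u$, the intersection with $M^s$ does not change. Otherwise the walls of $O$ are contractible hypersurfaces, closed in $M_{\Sigma\cup O}\cap M^s$. So this set is homotopy equivalent to $M_\Sigma\cap M^s$ with one arc attached for each $\sigma\in O$, namely a short arc of $I_\sigma$. Each of its components is thus homotopy equivalent to a wedge of circles and of components of $M_\Sigma\cap M^s$. As it is $(n-2)$-connected, there are no circles and the summands are $(n-2)$-connected. Items~1 and~2 follow.

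A cell $D$ is a component of $M_\emptyset=V_\emptyset$. So it is $(n-2)$-connected and is an infinite cyclic cover of the closed manifold $D/f^{m(D)}$. In particular it has two ends. Then $H_{n-1}(D)=H^1_c(D)=\Z$ and $H_n(D)=0$, and $D$ is homotopy equivalent to $S^{n-1}$. By Statement~\ref{rigid}, $f^{m(D)}|_D$ is conjugate to $a_J$ or to $a_J^{-1}$. These two maps are conjugate by inversion.
\end{demo}

\begin{demo}[Proof of Proposition~\ref{index}]
All homology is taken with coefficients in $\Z_2$. Let $X_0$ be the union of the basins of sinks. For $1\le k\le n-1$, let $X_k$ be the union of $X_0$ and the stable manifolds of the saddles of index $k$. By hypothesis these sets are open. They cover $X=M\setminus\Omega^n_f$ and meet pairwise in $X_0$, so $H_*(X,X_0)=\bigoplus_kH_*(X_k,X_0)$. Add the stable manifolds to $X_0$ one orbit at a time. The Thom isomorphism shows that $H_*(X_k,X_0)$ is concentrated in degree $k$ and has dimension $|\Omega^k_f|$. For $2\le k\le n-2$ we have $H_k(X,X_0)=H_k(X)=H_k(M)=0$. Hence $\Omega^k_f=\emptyset$.
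\end{demo}

\subsection{Compatible neighborhoods}

\begin{demo}[Proof of Lemma~\ref{charts}]
The statement is topological. So by structural stability we may assume that near each saddle the return map is linear in a smooth chart. We use induction over initial sets, and construct the maps $\pi_\sigma$ as $C^1$ submersions. Then (C3) follows from transversality. Let $O$ be next to $\Sigma$, let $\sigma\in O$ have color $s$, and let its return map be $(t,y)\mapsto(\lambda t,By)$, where $|\lambda|>1$ and $B$ is a contraction.

A linearizing chart extends by the dynamics to a local diffeomorphism on an invariant neighborhood of $\{t=0\}\cup\{y=0\}$. It maps $\{t=0\}$ bijectively onto $W_\sigma$. For $t\ne0$ it induces a local diffeomorphism into $V_\Sigma/f$ which embeds the circles $\{y=0\}$, and hence embeds a neighborhood of them. So the chart is injective on a smaller invariant neighborhood, and its images along $O$ are disjoint.

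Near $x\in\ell_O\cap W_\tau$ the map $(\pi_\tau|_{\ell_O})^{-1}\pi_\tau$ is a $C^1$ retraction onto $\ell_O$. Take these retractions near the arcs of a fine cover. By a partition of unity in $V_\Sigma/f$, extend them to an equivariant $C^1$ retraction $\pi$ of a neighborhood of $\ell_O$. Regard $\pi$ as a function of $(t,y)$ with $\pi(t,0)=t$, and put $\pi(0,y)=0$. Choose $k$ so that $\lambda^kt$ lies in a fixed fundamental domain. From $\pi(t,y)=\lambda^{-k}\pi(\lambda^kt,B^ky)$ we get
$$\partial_t\pi(t,y)=(\partial_t\pi)(\lambda^kt,B^ky)\to1,\qquad
\partial_y\pi(t,y)=\lambda^{-k}(\partial_y\pi)(\lambda^kt,B^ky)B^k\to0$$
as $t\to0$, locally uniformly in $y$. So $\pi$ is $C^1$, and $(\pi,y)$ is a new linearizing chart, to which the previous paragraph applies. Conjugate $\lambda$ and $B$ topologically to $\pm2$ and $a_J$, and rescale $y$. We obtain coordinates of the required form with $\pi_\sigma=\pi$, on a neighborhood $N_\sigma$ as thin as we wish. Transport them along $O$ by $f$.

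Take $N_\sigma$ so thin that the following holds. Its part over an arc of the cover with center in $W_\tau$ lies in $N_\tau$, and there $\pi_\tau\pi_\sigma=\pi_\tau$. Its part over each remaining arc of $\ell_O$ lies in a cell and in the basin of a sink. Then (C1) follows from (C1) for $\tau$. If $z\in W_\rho$ lies over an arc with center in $W_\tau$, then $z$ and $\pi_\sigma(z)$ belong to $N_\tau\cap W_\rho$. So near $z$ we have $\pi_\rho=\pi_\rho\pi_\tau=\pi_\rho\pi_\tau\pi_\sigma=\pi_\rho\pi_\sigma$, which is (C2).

By induction and the choice of $N_\sigma$, (C4) holds for the part $T$ of $\{|t||y|\le c\}$, $c<1$, lying over a compact fundamental domain of $I_\sigma\setminus\sigma$. For an arbitrary compact $Q$ and a suitable $c$, a fiber of $Q$ with $t\ne0$ is mapped into a fiber of $T$ by some $f^j$. Given $\delta>0$, there is thus $k_0$ such that its $f^k$-image has diameter less than $\delta$ whenever $k-j\ge k_0$. If $k-j<k_0$ or $t=0$, then on this image $t$ is uniformly bounded and $|y|\le\mathrm{const}\cdot2^{-k/m(\sigma)}$. So for large $k$ the diameter is again less than $\delta$.
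\end{demo}

\begin{demo}[Proof of Lemma~\ref{adm}]
It is enough to consider one isotopy. For type (a), by \eqref{escape}, the orbit of $Q$ is closed in $M_\Sigma$. So $g$ is the identity near the walls and near the curves $I_\rho$, $\rho\in\Sigma$.

For type (b), let $\tau$ have color $s$. Suppose that points $z_j\in f^{k_j}(Q)$ tend to a point of $I_\rho$, $\rho\in\Sigma$. Then $|k_j|\to\infty$. Since $Q$ misses $L^u$, \eqref{escape} gives $k_j\to+\infty$. By (C4), the distance between $z_j$ and $g^{\pm1}(z_j)$ tends to zero. Thus $g$ and $g^{-1}$ are continuous. By (C1) the isotopy preserves cells and walls. By (C2), $\pi_\rho g=\pi_\rho\pi_\tau g=\pi_\rho\pi_\tau=\pi_\rho$ near the points of $Q\cap W_\rho$, and by equivariance the same holds along the orbit of $Q$.

In both cases $g$ preserves the Pin structures on $V_\Sigma\cap M^s$ and $V_\Sigma\cap M^u$, by (P1). The removal of curves does not disconnect the components of $M_\Sigma\cap M^s$ and $M_\Sigma\cap M^u$. So by (P2) $g$ preserves their Pin structures too. The same argument applies to orientations.
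\end{demo}

\subsection{On embeddings of balls and handles}

We need three results on topological manifolds. The first is the stable homeomorphism theorem, due to R.~Kirby \cite{Ki} for $d\ge5$ and F.~Quinn \cite{Qu} for $d=4$, and classical for $d\le3$.

\begin{st}\label{stable}
A germ of an orientation preserving homeomorphism $(\R^d,0)\to(\R^d,0)$ is the germ of a homeomorphism supported in an arbitrarily small ball. By the Alexander trick, the latter is isotopic to the identity with support in this ball.
\end{st}

The second is the isotopy extension theorem of R.~Edwards and R.~Kirby \cite{EK}.

\begin{st}\label{ek}
Let $G_t:U\to\R^d$ be a continuous family of embeddings of an open neighborhood $U$ of $0$, where $G_0$ is the inclusion. Then for small $|t|$ there is a compactly supported isotopy $k_t$ of $U$ with $k_0=id$ and $k_t=G_t$ on a fixed neighborhood of $0$.
\end{st}

The third is the straightening of $0$- and $1$-handles: see \cite{KS} for $n\ge5$, and \cite[Section~2.2]{Qu}, \cite[Section~8.1]{FQ} for $n=4$.

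\begin{st}\label{straight}
Let $k\le1$ and $n\ge4$. A homeomorphism of $B^k\times\R^{n-k}$ onto a smooth manifold which is a diffeomorphism near the boundary is isotopic, with compact support in the interior, to a homeomorphism which is a diffeomorphism near $B^k\times0$.
\end{st}

\begin{demo}[Proof of Proposition~\ref{germ}]
By Statement~\ref{stable}, $G_0$ is the germ of the final map of an isotopy with small support. Running this isotopy backwards as $|t|$ grows, we get a homeomorphism which preserves $t$, has small support, and has the germ $id\times G_0$. So we may assume that $G_0=id$. Then take $(t,y)\mapsto(t,k_{\beta(t)}(y))$, where $k_t$ is given by Statement~\ref{ek} and $\beta$ is a small function with small support such that $\beta(t)=t$ near $0$. The Alexander trick in each fiber $t=\mathrm{const}$ gives the isotopy.
\end{demo}

\begin{demo}[Proof of Proposition~\ref{handle}]
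Straighten $e_1$ on two $0$-handles at $(\pm3,0)$ and then on a thin $1$-handle between them. Pulling back the smooth structure of $X$ by the resulting homeomorphism, we may assume that $e_1$ is a diffeomorphism near $[-3,3]\times0$. Then $e_0$ is a diffeomorphism near $\{1\le|t|\le3\}\times0$. Straighten it on a thin $1$-handle over $[-2,2]$. Now both maps are diffeomorphisms near $[-3,3]\times0$ and agree near $\{|t|\ge2\}\times0$.

The two smooth arcs are homotopic by a homotopy fixed for $|t|\ge2$. It can be pushed off the closed locally flat rays $e_1(\{|t|\ge3\}\times0)$. Since $n\ge4$, a generic such homotopy is an isotopy of arcs. Extend it to a compactly supported isotopy of $X$ fixed near $e_1(\{|t|\ge2\}\times0)$. By uniqueness of tubular neighborhoods, after one more isotopy $e_0(t,y)=e_1(t,S(t)y)$ near the axis, where $S$ is a based loop in $GL_{n-1}(\R)$. A homotopy of $S$ is induced by an ambient isotopy, and $S$ is homotopic to the constant loop or to $R$.
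\end{demo}

\section{Codes, realization and an algorithm for distinguishing diagrams}\label{s:alg}

\subsection{The code of a diffeomorphism}\label{s:codes}

A \emph{copy} of a segment is a segment identified with it by a monotone bijection respecting labels and germs. In a \emph{concatenation} of segments, consecutive ones share an end gap. A single gap is the empty concatenation.

We say that $f$ \emph{has} a given code if the following holds. The vertices are the cells, the oriented edges $e$ are the saddles $\sigma$ with a direction of $I_\sigma$, and $P$ is the action of $f$. There are directed segments $E_e\subset\Lambda_\sigma$ containing $\sigma$, where $E_{\bar e}$ is $E_e$ reversed, whose end gaps are labelled by the ends of $e$. For the color $s$, the segment $f(E_e)$ is a concatenation of copies of the segments $E_g$, where $g$ runs through the path
$$\mu(e)=\overline{v_{\bar e}}\;(Pe)\;v_e ,$$
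and the middle copy is $E_{Pe}$ itself. For the color $u$, the same holds with $f^{-1}$ and $P^{-1}$.

\begin{Lemm}\label{hascode}
Every $f\in G^*(M)$ has a code.
\end{Lemm}

\begin{demo}
Suppose that the segments are chosen for an initial set $\Sigma$ of saddles of color $s$. Then $f$ maps concatenations of their copies to such concatenations. We claim that if all points of a segment $F$ have labels in $\Sigma$, then $f^k(F)$ is such a concatenation for large $k$.

By \eqref{finite}, $F$ has finitely many points $x$ of the greatest height. For large $k$ they have neighborhoods without common points which the germs $\hol_x$ identify with segments of the form $f^{-k}(E_g)$. By (C1) and (C2), these neighborhoods are copies of those segments. The rest of $F$ consists of segments with lower points. The claim follows by induction on the height.

For an orbit next to $\Sigma$, choose any segments with $f(E_e)\supset E_{Pe}$. The claim applies to the segments that complete $E_{Pe}$ to $f(E_e)$. So after replacing each $E_e$ by $f^k(E_{P^{-k}e})$ with large $k$, we obtain the paths $v_e$. Their edges are lower than $e$. The ends of $e$ are cells meeting the two halves of $I_\sigma\setminus\sigma$. Hence by Lemma~\ref{cells} the edges of each color form a forest whose trees correspond to the blocks. The graph $\Gamma$ is connected because $M^s\cup M^u$ is.
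\end{demo}

We now recover the diagram from the code. Let $K_e$ be the ordered set of the points of $\Lambda_\sigma$ that follow $\sigma$ in the direction $e$. The germ at a point of $K_e$ transports the direction, so we regard the label of this point as an oriented edge.

The segments $E^i_e=f^i(E_{P^{-i}e})$, $i\in\Z$, increase and exhaust $\Lambda_\sigma$, and $\sigma$ is their only common point. The forward part of $E^{i+1}_e$ is obtained from that of $E^i_e$ by adding copies of the segments $E^i_g$, where $g$ runs through the word $P^i(v_{P^{-i-1}e})$. This word depends periodically on $i$. We say that these copies have \emph{level} $i$.

Let $x\in K_e$ lie in the $j$-th copy of level $i$. If $x$ corresponds to the saddle in $E^i_g$, give it the \emph{address} $(i,j)$. Otherwise $x$ corresponds to a point of $K_g$ or $K_{\bar g}$ of level less than $i$. Its address is then $(i,j,+)$ or $(i,j,-)$, followed by the address of that point. Since heights decrease, the lengths of addresses are bounded.

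The whole diagram is read off the addresses. The label of a point is the last letter $g$ met in this process. The order is lexicographic, with a reversal after each sign $-$. The map $f$ adds $1$ to all levels. The germ $\hol_x$ erases the address of $x$ from the addresses that begin with it. Finally, every gap is adjacent to a point, whose germ carries the gap to a separatrix $g$ with $K_g=\emptyset$, and the label of the gap is the end of $g$.

\subsection{Realization}

\begin{demo}[Proof of Theorem~\ref{real}]
The first assertion was proved in Section~\ref{s:codes}. Let a code and functions $\eps,\kappa$ be given. The paths $\mu(e)$ show that $P$ permutes the trees of each forest.

Thicken $\Gamma^s$, taking an $n$-ball $B_D$ for each vertex and a handle $[-1,1]\times B^{n-1}$ for each edge. Their union $Z$ is a disjoint union of balls. Orient it. Define an embedding $F:Z\to\operatorname{int}Z$ as follows. It maps $B_D$ into $B_{PD}$ by $a_J$ in oriented coordinates, where $\det J=(-1)^{\eps(U^s_D)}$. It maps the handle $e$ onto a thin tube following the path $\mu(e)$, and different tubes are disjoint. On each slab where the tube crosses a handle, $F(t,y)=(\lambda t+t_0,\delta J_1y+y_0)$ with $|\lambda|>1$ and small $\delta>0$. Here $J_1$ is the identity or a reflection, as the orientation requires. By the smooth disc theorem, $F$ extends to a diffeomorphism $f^s$ of a disjoint union $X^s$ of spheres, such that each sphere contains one source and all other orbits enter $Z$.

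An orbit in $Z$ may fall into some $B_D$, and then it tends to the orbit of the sink at the center of $B_D$. Otherwise it stays in the handles. By the last condition of Definition~\ref{code}, it then eventually uses only the middle letters of the paths $\mu(e)$, and tends to a saddle orbit. There is one saddle in each handle. Inside the handles, the stable manifolds of saddles consist of discs $t=\mathrm{const}$, and the unstable ones of segments $y=\mathrm{const}$. So $f^s$ is Morse--Smale. Let $E_e$ be given by the unstable segment through the saddle in the handle $e$. Every other unstable segment crossing this handle is a copy of it, so the image of $E_e$ is described by $\mu(e)$.

The same construction for $\Gamma^u$ gives the inverse of a diffeomorphism $f^u$ of a union $X^u$ of spheres. Its sources correspond to the vertices, and it acts on orientations as prescribed by $\eps$.

For each vertex $D$, the punctured basins of the sink $D$ of $f^s$ and of the source $D$ of $f^u$ are copies of $\R^n\setminus0$ with linear dynamics. Identify them by $y\mapsto J_Dy/|y|^2$, where $J_D$ is the identity or the reflection in the last coordinate, chosen so that orientation is preserved exactly when $\eps(D)=0$. By \eqref{cocycle} this identification is equivariant. Fix Pin structures on $X^s$ and $X^u$. On each orbit of vertices where they do not give the prescribed value of $\kappa$, compose the identification with a twist as in the definition of $\vartheta$, in one shell per period. Finally, perturb the identification in the orbit spaces so that the one-dimensional separatrices of $f^s$ and $f^u$ become disjoint.

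Glue $X^s$ without its sinks to $X^u$ without its sources by this identification. We get a closed manifold $M$ with a diffeomorphism $f$. The manifold is the connected sum of the spheres along the graph whose vertices are the trees of $\Gamma^s,\Gamma^u$ and whose edges are the vertices of $\Gamma$. This graph is connected and has the same Euler characteristic as $\Gamma$. So $M=S^n$ if $\Gamma$ is a tree. All orbits of $f$ tend in both directions to hyperbolic periodic orbits, and there are no cycles. Invariant manifolds of saddles of one color are transverse, and those of different colors are disjoint. Hence $f\in G^*(M)$. Its cells are the glued basins, and $M^s,M^u$ are $X^s,X^u$ without their sinks and sources. So $f$ has the given code and the given functions $\eps,\kappa$.
\end{demo}

\subsection{The algorithm}

\begin{demo}[Proof of Theorem~\ref{alg}]
We use the decidability of the first order theory of $(\Z,+,<)$, due to M.~Presburger \cite{Pr}. The word \emph{definable} will mean definable in this theory by a formula computable from the codes. By the description of addresses, the sets $K_e$, their orders, labels, heights and germs, and the action of $f$ are definable.

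An isomorphism of diagrams is the same as the following two pieces of data. The first is a bijection $\zeta$ of vertices and oriented edges which commutes with $P$ and reversal and preserves colors, heights, blocks, and the ends of the edges with $K_e=\emptyset$. There are finitely many such bijections, and the conditions on $w_1,w_2$ are checked for each of them by a finite search. Fix one. The second is a family of increasing bijections $\zeta_e:K_e\to K_{\zeta e}$ respecting labels, germs and the actions. We have to decide whether such a family exists.

Let $N_r(x,z)$ be the number of points of height $r$ in an interval $[x,z]\subset K_e$ that contains no higher point. It is finite by \eqref{finite}, and it is definable. Indeed, the addresses of $x$ and $z$ split $[x,z]$ into a bounded number of single points, complete copies of segments $E^i_g$, and runs of consecutive complete levels with a common beginning of the address. A complete copy contributes $1$ if $g$ has height $r$, and $0$ otherwise. So a finite run contributes the sum of a periodic function over an interval of integers, and an infinite run contributes $0$.

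In each non-empty $K_e$ fix a point $x_e$ of the greatest height. We claim that there are formulas with parameters $(y_e)$ which define the maps $\zeta_e$ whenever these form a family as above and $\zeta_e(x_e)=y_e$ for all $e$. We use induction on the height of $e$. For a fixed $e$, we use descending induction on the height $r$ of a point $x\in K_e$.

If $r$ is the greatest height, then $\zeta_e(x)$ is found by counting the points of height $r$ from $x_e$ and from $y_e$. Otherwise let $a$ be the last point before $x$ of height greater than $r$. It exists because such points form a non-empty closed set invariant under a power of $f$. The point $b=\zeta_e(a)$ is already defined. If there is a first point $z$ of height $r$ after $a$, then $\zeta_e(z)$ is the first point of height $r$ after $b$. If not, then $\zeta_e(z)=\hol_b^{-1}\zeta_g\hol_a(z)$ for all points $z$ of height $r$ following $a$ and sufficiently close to it. Here the label $g$ of $a$ is lower than $e$, so $\zeta_g$ is already defined. In both cases $\zeta_e(x)$ is the unique point $y$ of height $r$ with $N_r(z,x)=N_r(\zeta_e(z),y)$ for these $z$. This is a first order condition, and the claim is proved.

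Thus the family exists if and only if the following sentence holds: for some $(y_e)$ these formulas define increasing bijections respecting labels, germs and the actions. This sentence is decidable. It remains to apply Theorem~\ref{main}.
\end{demo}

\section{Heteroclinic manifolds}\label{s:limit}

\begin{demo}[Proof of Theorem~\ref{limit}]
Let $f_0\in G^*(S^n)$ realize the path with one edge of each color, with $P=id$ and empty paths $v_e$. It has two sinks, two sources, and saddles $p,q$ of colors $s,u$. Put $V=V_{\{p,q\}}$. Join $W_p$ to $W_q$ through the middle cell by a smooth arc in $V$ which is transverse to the walls and embeds in $V/f_0$. A thin neighborhood $Q\subset V$ of this arc is disjoint from its iterates. It has coordinates $(x,z)\in\R^{n-1}\times\R$ in which $W_p=\{z=0\}$ and $W_q=\{z=1\}$.

Choose a compactly supported diffeomorphism $g(x,z)=(x,g_x(z))$ of $Q$ such that $N$ is the regular zero level of the function $x\mapsto g_x(1)$. Put $f_N=gf_0$. Every orbit of $f_N$ visits $Q$ at most once, and otherwise follows $f_0$. Inside $Q$ we have $W^s_p=\{z=0\}$ and $W^u_q=\{z=g_x(1)\}$. The one-dimensional separatrices are unchanged. So $f_N$ is a Morse--Smale diffeomorphism with the same six non-wandering points, and the components of its heteroclinic set are the iterates of $N\times0$. Hence conjugacy of $f_N$ and $f_{N'}$ implies that $N$ and $N'$ are homeomorphic.

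For a given $N$, the possible maps $g$ form a convex set. Therefore, if $N$ and $N'$ are smoothly isotopic, then $f_N$ and $f_{N'}$ are joined by a path of Morse--Smale diffeomorphisms, and they are conjugate by structural stability. Finally, let $n\ge7$ and let $N$ be homeomorphic to $S^{n-2}$. Then $N$ bounds a contractible domain in $\R^{n-1}$, which is a smooth ball by the $h$-cobordism theorem. So $N$ is smoothly isotopic, and in particular diffeomorphic, to the round sphere. This gives both directions of the last assertion.
\end{demo}

\end{document}
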